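\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Corol}{Corollary}
\theoremstyle{definition}
\newtheorem{Note}{Remark}
\newcommand{\Trd}{\mathrm{Trd}}

\title{On switching subcubes of order two\\ and the number of $n$-ary quasigroups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
(1) We prove that for every $m\geq 3$ and every sufficiently large odd $k$ there is an $m$-ary quasigroup of order $k$ whose value array, apart from at most $11k^{m-1}$ cells, is partitioned into Latin subcubes of order $2$. Parity forces $k^{m-1}$ exceptional cells; the essential point is that the constant $11$ does not depend on $m$.
This has the following consequences.
(2) For every $\varepsilon>0$, all $k\geq k_0(\varepsilon)$, and all $n$, there are at least $2^{\frac12(k/2-\varepsilon)^n}$ $n$-ary quasigroups of order $k$.
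(3) Together with an upper bound of Linial and Luria, this shows that the base of the double-exponential growth of this number is $k/2-o(1)$ as $k\to\infty$, whatever the parity of $k$. In particular, for large odd $k$ it exceeds $\lfloor k/2\rfloor$. The best previous lower bound for odd $k$ was less than $k/2-1$.
\end{abstract}

\section{Introduction}

Let $\Sigma=\{0,\ldots,k-1\}$. A map $f:\Sigma^n\to\Sigma$ is an \emph{$n$-ary quasigroup}, or \emph{$n$-quasigroup}, \emph{of order $k$} if it becomes a permutation of $\Sigma$ whenever all its arguments but one are fixed. Its value array is a Latin hypercube. We write $Q(n,k)$ for the set of all such maps.

Krotov, Potapov, and Sokolova \cite{KPS} showed that, for every fixed $k\geq4$, the number $|Q(n,k)|$ is double-exponential in $n$. The natural next question is the base of this growth, that is, the values of
$$
\lambda_-(k)=\liminf_{n\to\infty}\big(\log_2|Q(n,k)|\big)^{1/n},
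\qquad
\lambda_+(k)=\limsup_{n\to\infty}\big(\log_2|Q(n,k)|\big)^{1/n}.
$$

In Section~\ref{s:boxes} we recall the switching method and follow the behaviour of subcubes of order two, which we call boxes, under superposition.

In Section~\ref{s:complete} we give conditions under which a sparse partial $m$-quasigroup can be completed using boxes only. This step relies on a decomposition theorem of Keevash \cite{K2,K3}.

In Section~\ref{s:sparse} we construct, for every large odd order, a partial $m$-quasigroup that satisfies these conditions and occupies at most $11k^{m-1}$ cells.

In Section~\ref{s:number} we estimate $|Q(n,k)|$. The earlier results for fixed $k\geq4$ are as follows.
\begin{itemize}
\item The order $4$ is completely understood: $|Q(n,4)|=3^{n+1}2^{2^n+1}(1+o(1))$ \cite{PK06}.
\item By \cite{KPS}, $\lambda_-(k)\geq k/2$ for even $k$, $\lambda_-(k)\geq\lfloor k/3\rfloor$ for all $k$, and $\lambda_-(5)\geq 3^{1/3}$.
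\item Potapov and Krotov \cite{PK11} proved that $\lambda_+(k)\leq k-2$ and, for odd $k$,
$$\lambda_-(k)\geq \tfrac12\sqrt{(k-1)(k-3)}.$$
The right-hand side is slightly less than $k/2-1$.
\item The permanent inequality of Linial and Luria \cite{LL} was designed for fixed $n$, but it holds for all $n$ and $k$ and immediately gives $\lambda_+(k)\leq k/2$ (see Proposition~\ref{p:upper}).
\end{itemize}
So the question is open only for odd orders. We show that the upper bound is asymptotically exact for them too:
$$
k/2-o(1)\leq\lambda_-(k)\leq\lambda_+(k)\leq k/2\qquad(k\to\infty).
$$
The precise statement, Theorem~\ref{th:main}, is uniform in $n$. It also covers the maximum number of disjoint trades, whose growth for odd $k$ is the subject of \cite[Problem~1]{PK11}.

One might have expected the answer $\lfloor k/2\rfloor$. If the sides of the boxes are taken from a fixed pairing of $\Sigma$, then one symbol is lost in every coordinate. To do better, many coordinates have to share a single parity loss. For packings of cubes in a discrete torus of odd side, this effect goes back to Baumert et al.\ \cite{BMRRST}, and it underlies Bohman's limit theorem for the Shannon capacities of odd cycles \cite{Bohman}. Those results suggested ours. Here, however, a packing is not enough: the boxes and the cells between them must together form a Latin hypercube.

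We do not determine $\lambda_\pm(k)$ for any individual odd $k\geq5$, and we give no explicit rate for the term $o(1)$; see Remark~\ref{r:shannon}.

\section{Boxes and switching}\label{s:boxes}

The elements of $\Sigma^n$ are called \emph{cells}. An \emph{$s$-face} is the set of $k^s$ cells obtained by fixing $n-s$ coordinates; the other coordinates are \emph{free}. A \emph{line} is a $1$-face, and its \emph{direction} is its free coordinate.

A \emph{trade} of an $n$-quasigroup $f$ is a set of the form $\{\bar x: f(\bar x)\neq f'(\bar x)\}$, where $f'\neq f$ is another $n$-quasigroup. As in \cite{PK11}, $\Trd(n,k)$ denotes the largest number of pairwise disjoint trades in one $n$-quasigroup of order $k$. On every line, the passage from $f$ to $f'$ only permutes the values inside the trade. Hence disjoint trades can be switched independently, and
\begin{equation}\label{e:trd}
|Q(n,k)|\geq 2^{\Trd(n,k)}.
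\end{equation}
This is the counting principle of \cite{KPS,PK11}.

A \emph{box} is a set $E_1\times\cdots\times E_n$, where each \emph{side} $E_i\subset\Sigma$ has two elements. From here to the end of Section~\ref{s:sparse}, we assume that $k=2u+1\geq7$, and the index $j$ runs over $\{0,\ldots,u-1\}$. A \emph{$j$-box} of $f$ is a box on which $f$ takes only the values $2j$ and $2j+1$. Let $N_j(f)$ be the number of $j$-boxes of $f$, and put
$$
\rho(f)=\min_j \frac{N_j(f)}{(k/2)^{n-1}}.
$$
For example, $\rho(f)=1$ for the unary quasigroup $f(x)=x$.

\begin{Lemma}\label{l:box}
The $j$-boxes of an $n$-quasigroup $f$, taken for all $j$, are pairwise disjoint trades. Consequently,
$$\Trd(n,k)\geq (1-1/k)\,\rho(f)\,(k/2)^n.$$
\end{Lemma}
\begin{proof}
A line that meets a $j$-box meets it in two cells, which carry the values $2j$ and $2j+1$. So, exchanging these two values on the box gives another $n$-quasigroup.

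A cell $\bar x$ of a $j$-box determines $j$. It also determines the $i$th side, which consists of the two positions of $2j$ and $2j+1$ on the line of direction $i$ through $\bar x$. Thus the boxes are disjoint. There are at least $u\rho(f)(k/2)^{n-1}$ of them.
\end{proof}

The next lemma restates the construction of \cite[Section~3]{PK11}.

\begin{Lemma}[superposition]\label{l:super}
There is a $2$-quasigroup $\psi$ of order $k$ such that, for every $n_1$-quasigroup $f$ and $n_2$-quasigroup $g$ of order $k$, the $(n_1+n_2)$-quasigroup $h(\bar x,\bar y)=\psi(f(\bar x),g(\bar y))$ satisfies
$$\rho(h)\geq(1-3/k)\,\rho(f)\,\rho(g).$$
\end{Lemma}
\begin{proof}
Since $u\geq 3$, there is a $2$-quasigroup $\varphi$ on $\{0,\ldots,u-1\}$ with $\varphi(a,a)=a$ for all $a$. For $a\neq b$ and $\delta,\sigma\in\{0,1\}$, put
$$\psi(2a+\delta,2b+\sigma)=2\varphi(a,b)+\big((\delta+\sigma)\bmod 2\big).$$
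On each set $\{2a,2a+1,k-1\}$, let $\psi$ be the group operation of order $3$ with the identity $k-1$. This defines a $2$-quasigroup.

For every $j$ there are $u-1=(1-3/k)(k/2)$ pairs $(a,b)$ with $a\neq b$ and $\varphi(a,b)=j$. For each such pair, the product of an $a$-box of $f$ and a $b$-box of $g$ is a $j$-box of $h$. All these products are distinct, and the inequality follows.
\end{proof}

Each application of Lemma~\ref{l:super} costs a factor $1-3/k$. We will reduce the number of applications by starting from $m$-quasigroups $g$ of large arity with $\rho(g)\geq 1-10/k$.

\section{On completing partial quasigroups by boxes}\label{s:complete}

Let $V_0,\ldots,V_m$ be disjoint finite sets, called \emph{parts}. A subset of their union is \emph{partite} if it has at most one element in each part. A \emph{partite $m$-graph} $G$ is a family of partite $m$-element sets, called \emph{edges}. Every edge misses exactly one part. For a partite set $e$, let $d_G(e)\in\mathbb Z^{m+1}$ be the vector whose $t$th entry, $0\leq t\leq m$, is the number of edges that contain $e$ and miss $V_t$.

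Let $H$ be the partite $m$-graph with parts $P_0,\ldots,P_m$, where $|P_0|=1$ and $|P_1|=\cdots=|P_m|=2$, in which all partite $m$-sets are edges. We call $G$ \emph{divisible} if, for every partite set $e$, the vector $d_G(e)$ is an integer multiple of $d_H(e')$. Here $e'$ is any partite set of $H$ that meets the parts with the same indices as $e$ does.

\begin{Theorem}[Keevash]\label{th:K}
For all $m\geq2$ and $C>0$, the following holds for all sufficiently large $k$. Let $G$ be a divisible partite $m$-graph with $k/3\leq|V_t|\leq k$ for all $t$. Assume that every partite $(m-1)$-set lies in at most $C$ partite $m$-sets that are not edges. Then the edges of $G$ can be partitioned into copies of $H$, in each of which $P_t$ is placed inside $V_t$ for all $t$.
\end{Theorem}

This is a special case of \cite[Theorem~3.2]{K3}, which is itself a case of \cite[Theorem~7.8]{K2}. That theorem treats an arbitrary $H$. Its divisibility condition reduces to the one above, because non-partite sets lie in no edges. It also requires $G$ to be dense and typical: the common neighbourhood of boundedly many $(m-1)$-sets in a part must have the size predicted by the edge densities, up to a small relative error. In our situation all $m+1$ edge densities are $1-O(1/k)$. Each such neighbourhood either omits $O(1)$ vertices of the part, or is empty because edges must be partite, in which case the predicted size is also $0$. So these requirements are met for large $k$.

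\begin{Lemma}[completion]\label{l:complete}
For all $m\geq2$ and $C>0$, the following holds for all sufficiently large $k=2u+1$. Let $Z,R_0,R'_0,\ldots,R_{u-1},R'_{u-1}$ be pairwise disjoint subsets of $\Sigma^m$ such that
\begin{itemize}
\item[\rm(a)] $|Z\cap\ell|=1$ for every line $\ell$;
\item[\rm(b)] $|R_j\cap\ell|=|R'_j\cap\ell|\leq1$ for every $j$ and every line $\ell$;
\item[\rm(c)] $|R_j\cap F|\equiv k^{s-1}\pmod{2^{s-1}}$ for every $j$ and every $s$-face $F$ with $s\geq 2$;
\item[\rm(d)] every line meets at most $C$ of the sets $R_j$, and every $2$-face contains at most $C$ cells of each $R_j$.
\end{itemize}
Then there is an $m$-quasigroup $g$ of order $k$ such that, for every $j$, the set $g^{-1}(\{2j,2j+1\})$ is the disjoint union of $R_j$, $R'_j$, and some $j$-boxes.
\end{Lemma}
\begin{proof}
(*) \emph{The hypergraph.} Let $V_0=\{0,\ldots,u-1\}$, and let $V_1,\ldots,V_m$ be disjoint copies of $\Sigma$. A partite $m$-set that misses $V_0$ is a cell. A partite $m$-set that misses $V_t$, $t\geq1$, is a pair $(j,\ell)$, where $\ell$ is a line of direction $t$. Let the edges of $G$ be
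\begin{itemize}
\item the cells outside $Z\cup\bigcup_j(R_j\cup R'_j)$, and
\item the pairs $(j,\ell)$ with $\ell\cap R_j=\emptyset$.
\end{itemize}
A partite $(m-1)$-set is either a line or a pair consisting of an index $j$ and a $2$-face. By (a), (b), and (d), it lies in at most $3C+1$ non-edges in the first case and in at most $2C$ non-edges in the second.

(**) \emph{Divisibility.} Let $e$ be a partite set. Its elements in $V_1,\ldots,V_m$ fix some coordinates and so define a face $F$. Let $S$ be the set of free coordinates of $F$, and let $s=|S|$.

Suppose that $s=0$. If $e$ is a cell, then $d_H(e')=(1,0,\ldots,0)$, and $d_G(e)$ is either this vector or zero. Otherwise $|e|=m+1$, and both vectors are zero.

Now let $s\geq1$, and put $D_j=k^{s-1}-|R_j\cap F|$. By (b), for every $t\in S$, exactly $D_j$ lines of direction $t$ in $F$ miss $R_j$. The number $D_j$ is divisible by $2^{s-1}$; this is trivial for $s=1$ and is (c) for $s\geq2$. The entries of $d_G(e)$ and $d_H(e')$ with indices outside $S\cup\{0\}$ vanish. The remaining entries are as follows:
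$$
\begin{array}{l|cc|cc}
 &\multicolumn{2}{c|}{d_G(e)}&\multicolumn{2}{c}{d_H(e')}\\
 & t=0 & t\in S & t=0 & t\in S\\ \hline
e\cap V_0=\{j\} & 0 & D_j & 0 & 2^{s-1}\\
e\cap V_0=\emptyset & 2\sum_j D_j & \sum_j D_j & 2^s & 2^{s-1}
\end{array}
$$
In the last row we used that the number of cells of $F$ that are edges equals
$$k^s-k^{s-1}-2\sum_j|R_j\cap F|=2\sum_jD_j.$$
Hence $G$ is divisible, and Theorem~\ref{th:K} applies.

(***) \emph{The quasigroup.} A copy of $H$ is a box $B$ with a label $j$. Its edges are the cells of $B$ and the pairs $(j,\ell)$ for which $\ell$ meets $B$. So we obtain a partition of the cells outside $Z\cup\bigcup_j(R_j\cup R'_j)$ into labelled boxes. A line meets exactly one box with the label $j$ if it misses $R_j$, and no such box otherwise.

Put $g=k-1$ on $Z$, $g=2j$ on $R_j$, and $g=2j+1$ on $R'_j$. Fill each box with the label $j$ by the values $2j$ and $2j+1$ in chessboard fashion. By (a) and (b), every value now occurs exactly once on every line.
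\end{proof}

\section{Quasigroups that consist almost entirely of boxes}\label{s:sparse}

Condition (c) with $s=2$ says that $R_j$ has an odd number of cells in every $2$-face. This forces $|R_j|\geq k^{m-2}$. We now show that all the conditions together can be met at only ten times this size, regardless of $m$.

\begin{Lemma}\label{l:sparse}
For every $m\geq3$ there is $C$ such that, for all sufficiently large odd $k$, there exist pairwise disjoint sets $Z$, $R_j$, $R'_j$ that satisfy {\rm(a)--(d)} and $|R_j|\leq10k^{m-2}$ for all $j$.
\end{Lemma}
\begin{proof}
All constants in $O(\cdot)$ below depend only on $m$.

(*) \emph{The parameters.} Choose $c\in\{3,5,7,9\}$ with $c\equiv k\pmod 8$. Every residue that is $1$ modulo $8$ is a square modulo $2^m$. Therefore the congruence
\begin{equation}\label{e:v}
cv^2\equiv k\pmod{2^m}
\end{equation}
has an odd solution $v$. Let $v$ be the largest integer with $cv\leq k$ that satisfies (\ref{e:v}) and is coprime to $m!$. By the Chinese remainder theorem, the number $w=k-cv$ is $O(1)$. It is also even.

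We call a symbol $x<cv$ \emph{main} and write it as
$$x=cy+z,\qquad 0\leq y<v,\quad 0\leq z<c.$$
The other $w$ symbols are \emph{extra}, and we write them as
$$x=cv+2p+\delta,\qquad 0\leq p<w/2,\quad \delta\in\{0,1\}.$$
The \emph{type} of a cell $\bar x=(x_1,\ldots,x_m)$ consists of the set $A=\{i: x_i\mbox{ is main}\}$ and the numbers $p_i$, $i\notin A$. There are $T=(w/2+1)^m=O(1)$ types. Number them by $0,\ldots,T-1$, and let $\nu(\bar x)$ be the number of the type of $\bar x$.

For large $k$ we have $T\leq v$ and $u\leq5v$. Choose $u$ distinct pairs $(\alpha_j,\beta_j)$ of integers with
$$\lfloor v/2\rfloor\leq\alpha_j\leq\lfloor v/2\rfloor+4<v,\qquad 0\leq\beta_j<v.$$

(**) \emph{The sets.} Put
$$Z=\{\bar x: x_1+\cdots+x_m\equiv0\pmod k\},$$
so that (a) holds. Let $\zeta(\bar x)\in\{0,\ldots,c-1\}$ be the residue of $\sum_{i\in A}z_i$ modulo $c$. Let $R_j\cup R'_j$ consist of the cells with
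\begin{equation}\label{e:R}
\sum_{i\in A}y_i\equiv\alpha_j,\qquad
\sum_{i\in A}i\,y_i\equiv\beta_j+\nu(\bar x)\pmod v,
\qquad\mbox{and}\qquad\zeta(\bar x)\in\{0,1\}.
\end{equation}
Such a cell belongs to $R_j$ if $\zeta(\bar x)+\sum_{i\notin A}\delta_i$ is even, and to $R'_j$ otherwise.

A cell satisfying (\ref{e:R}) determines the pair $(\alpha_j,\beta_j)$. Hence the $2u$ sets $R_j$, $R'_j$ are pairwise disjoint. For such a cell, $\sum_{i\in A}y_i=\alpha_j+tv$ with $0\leq t<m$, and so
$$
x_1+\cdots+x_m=c\alpha_j+t\,cv+\sum_{i\in A}z_i+\sum_{i\notin A}x_i .
$$
Here $c\alpha_j=k/2+O(1)$, while $cv$ and all extra symbols are $k+O(1)$. Thus the sum differs from a multiple of $k$ by $k/2+O(1)$. For large $k$, the cell is not in $Z$.

(***) \emph{Lines.} Let $\ell$ be a line of direction $i$. First consider its cells of one type.

If the $i$th symbol of this type is main, then the first congruence in (\ref{e:R}) determines $y_i$. If the second congruence also holds, then exactly one value of $z_i$ gives $\zeta=0$, and exactly one gives $\zeta=1$. If the $i$th symbol is extra, then $\ell$ has two cells of this type. They differ only in $\delta_i$, so both or neither satisfy (\ref{e:R}). In either case, the type contributes nothing, or it contributes one cell to $R_j$ and one cell to $R'_j$.

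Put $Y_1=\sum y_l$ and $Y_2=\sum l\,y_l$, where both sums are over the fixed coordinates $l$ of $\ell$ that hold main symbols. If the type number $\nu$ contributes, then
\begin{equation}\label{e:line}
Y_2+i(\alpha_j-Y_1)\equiv\beta_j+\nu\pmod v .
\end{equation}
Indeed, $\alpha_j-Y_1$ is congruent to $y_i$ in the main case and to $0$ in the extra case. Since $T\leq v$, the congruence (\ref{e:line}) allows at most one $\nu$ for given $\ell$ and $j$. This proves (b). Moreover, $\ell$, $\alpha_j$, and $\nu$ determine $\beta_j$, so $\ell$ meets at most $5T$ of the sets $R_j$.

(****) \emph{Faces.} Let $F$ be an $s$-face with $s\geq2$. Take a type $\nu$ that occurs in $F$, and let $F_\nu$ be the set of cells of this type in $F$. If $d$ of the free coordinates are main in this type, then $|F_\nu|=(cv)^d2^{s-d}$. We claim that
\begin{equation}\label{e:count}
|R_j\cap F_\nu|=
\begin{cases}
v^{d-2}c^{d-1}2^{s-d}&\mbox{if }d\geq2,\\
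0\mbox{ or }2^{s-1}&\mbox{if }d\leq1.
\end{cases}
\end{equation}
The difference of two distinct coordinate numbers is invertible modulo $v$, because $v$ is coprime to $m!$. So the two congruences in (\ref{e:R}) have exactly $v^{d-2}$ solutions in the free $y_i$ if $d\geq2$, and at most one solution if $d\leq 1$. If $d\geq1$, then each of the $2^{s-d}$ choices of the free $\delta_i$ prescribes the value of $\zeta$, and this value is attained for $c^{d-1}$ choices of the free $z_i$. If $d=0$, then (\ref{e:R}) holds either nowhere on $F_\nu$ or on all its $2^s$ cells, and in the latter case half of them lie in $R_j$. This proves (\ref{e:count}).

It follows that
$$k\,|R_j\cap F_\nu|\equiv|F_\nu|\pmod{2^{s-1}}.$$
For $d\geq2$ this is a consequence of (\ref{e:v}), and for $d\leq1$ both sides are divisible by $2^{s-1}$. Summing over the types gives $k\,|R_j\cap F|\equiv k^s\pmod{2^{s-1}}$. Since $k$ is odd, we obtain (c).

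By (\ref{e:count}) with $s=2$, a $2$-face contains at most $9T$ cells of $R_j$. As $T=O(1)$, this completes the proof of (d).

Finally, apply (\ref{e:count}) to $F=\Sigma^m$. The type in which all symbols are main contributes $c(cv)^{m-2}\leq9k^{m-2}$ cells to $R_j$. The other types together contribute $O(k^{m-3})$ cells. Hence $|R_j|\leq10k^{m-2}$ for large $k$.
\end{proof}

\begin{Theorem}\label{th:block}
For every $m\geq3$ and all sufficiently large odd $k$, there is an $m$-quasigroup $g$ of order $k$ with $\rho(g)\geq1-10/k$. Its $j$-boxes cover all but at most $11k^{m-1}$ cells.
\end{Theorem}
\begin{proof}
Apply Lemma~\ref{l:complete} to the sets from Lemma~\ref{l:sparse}. Every value of $g$ occurs $k^{m-1}$ times, so
$$N_j(g)\geq\frac{2k^{m-1}-2|R_j|}{2^m}\geq\Big(1-\frac{10}k\Big)\Big(\frac k2\Big)^{m-1}.$$
By Lemma~\ref{l:box}, the boxes are disjoint. Together they cover at least $(k-1)(k-10)k^{m-2}>k^m-11k^{m-1}$ cells.
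\end{proof}

\begin{Note}
A union of disjoint boxes meets every line in an even number of cells. For odd $k$ it therefore misses at least $k^{m-1}$ cells. So Theorem~\ref{th:block} is best possible up to the absolute constant $11$.
\end{Note}

\section{On the number of $n$-quasigroups}\label{s:number}

\begin{Prop}\label{p:lower}
Let $m\geq3$. For all sufficiently large odd $k$ and all $n\geq1$,
$$\Trd(n,k)\geq\frac12\Big(\frac k2-\frac7m\Big)^n.$$
\end{Prop}
\begin{proof}
Write $n=am+b$ with $0\leq b<m$. Take $a$ copies of the $m$-quasigroup from Theorem~\ref{th:block} and $b$ copies of the unary quasigroup $x\mapsto x$, all in separate variables. Join them by $a+b-1$ applications of Lemma~\ref{l:super}. The resulting $n$-quasigroup $f$ satisfies
$$\rho(f)\geq(1-3/k)^{a+b-1}(1-10/k)^a.$$
By Lemma~\ref{l:box},
$$
\Trd(n,k)\geq\Big(1-\frac3k\Big)^{a+b}\Big(1-\frac{10}k\Big)^a\Big(\frac k2\Big)^n
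\geq\Big(1-\frac3k\Big)^m\Big(1-\frac{13}k\Big)^{n/m}\Big(\frac k2\Big)^n.
$$
If $k\geq6m$, then $(1-3/k)^m\geq1/2$. If $k\geq182$, then
$$1-\frac{13}k\geq\frac k{k+14}\geq e^{-14/k}\geq\Big(1-\frac{14}{km}\Big)^m.$$
The claim follows.
\end{proof}

The matching upper bound is a direct consequence of \cite{LL}, and we claim no novelty for it.

\begin{Prop}\label{p:upper}
For all $n\geq1$ and $k\geq2$, we have $\log_2|Q(n,k)|\leq(k-1)(k/2)^n$.
\end{Prop}
\begin{proof}
Define $\phi(0,r)=\ln r$ and $\phi(d,r)=\frac1r\sum_{t=1}^r\phi(d-1,t)$. The bound of Linial and Luria \cite{LL} on multidimensional permanents, applied to the all-ones array, states that
$$\ln|Q(n,k)|\leq k^n\phi(n,k).$$
We have $\ln r\leq(r-1)\ln2$ for every integer $r\geq1$. The mean of $t-1$ over $t=1,\ldots,r$ is $(r-1)/2$. By induction on $d$, we get $\phi(d,r)\leq(r-1)2^{-d}\ln2$.
\end{proof}

We can now state the main result.

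\begin{Theorem}\label{th:main}
For every $\varepsilon>0$ there is $k_0$ such that, for all $k\geq k_0$ and all $n\geq1$,
$$
\frac12\Big(\frac k2-\varepsilon\Big)^n\leq\Trd(n,k)\leq\log_2|Q(n,k)|\leq(k-1)\Big(\frac k2\Big)^n.
$$
In particular, $k/2-\lambda_-(k)$ and $k/2-\lambda_+(k)$ tend to $0$ as $k\to\infty$.
\end{Theorem}
\begin{proof}
The second and third inequalities are (\ref{e:trd}) and Proposition~\ref{p:upper}. For odd $k$, the first inequality is Proposition~\ref{p:lower} with $m\geq\max\{3,7/\varepsilon\}$. For even $k$ it is known \cite{KPS}: the $n$-quasigroup
$$
f(\bar x)=2\Big(\sum_i\lfloor x_i/2\rfloor\bmod \frac k2\Big)+\Big(\sum_i x_i\bmod 2\Big)
$$
takes only two values on each of the $(k/2)^n$ boxes with sides of the form $\{2a,2a+1\}$, and these boxes are disjoint trades.
\end{proof}

The earlier bounds did not even show that, for large $n$, there are more $n$-quasigroups of a large odd order $k$ than of order $k-1$. Taking $\varepsilon=1/4$ and applying Proposition~\ref{p:upper} to the order $k-1$, we obtain much more.

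\begin{Corol}
For all sufficiently large $k$ and all $n\geq1$,
$$\frac{\log_2|Q(n,k)|}{\log_2|Q(n,k-1)|}\geq\frac1{2k}\Big(1+\frac1{2k}\Big)^n.$$
Moreover, $\lambda_-(k)>\lfloor k/2\rfloor$ for all sufficiently large odd $k$.
\end{Corol}

\begin{Note}\label{r:shannon}
The threshold $k_0$ comes from Theorem~\ref{th:K} and is not explicit. It remains open whether $\lambda_-(k)=k/2$ for some odd $k$. A family of disjoint boxes in $\Sigma^n$ is an independent set in the $n$th strong power of the line graph of $K_k$. So, to reach the base $k/2$ for a fixed odd $k$ by switching disjoint boxes, one would have to prove that this graph has Shannon capacity exactly $k/2$. We do not know whether this is true for any odd $k\geq5$.
\end{Note}

\end{document}
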